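\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}

\newcommand{\dd}{{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\scri}{{\cal I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Type N gravitational waves in $D$-dimensional (anti-)de~Sitter space\\ beyond the Kundt class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, locally and without imposing field equations, the $D$-dimensional spacetimes of constant Ricci scalar whose Weyl and traceless-Ricci tensors are of type N. No condition is placed on the rays, so the known classification of the Kundt case is extended to expanding, shearing and twisting waves. Three further subfamilies arise. The first is given by one quadrature over arbitrary functions of two variables, and includes twisting waves. The second is twistfree and is given by a quadrature over a one-parameter family of isothermic surfaces in the conformal boundary of the background. The third is twisting. In every dimension it reduces to a Cauchy--Kovalevskaya system in three variables, which yields all of its analytic members. For every $D\ge4$ and every cosmological constant, each subfamily contains metrics that are not Brinkmann warps of lower-dimensional ones. We also discuss the role of these spacetimes in general relativity, with pure radiation or null $p$-forms, and in Lovelock and $f(R)$ gravity.
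\end{abstract}

\tableofcontents

\section{Introduction and summary of results}
\label{sec_intro}

Exact gravitational waves of type N are traditionally sorted by the optical properties of their rays. In four dimensions the twistfree vacuum ones belong to the Kundt or to the Robinson--Trautman class, and are known in closed form for any cosmological constant \cite{Kundt,RT,GP,ORR}. The general twisting vacuum solution is not known \cite{Stephani}. Type N can be defined in any dimension by null alignment \cite{CMPP}, and Ortaggio, Vold\v{r}ich and Barrientos \cite{OVB} have determined all $D$-dimensional {\em Kundt} spacetimes of Weyl and traceless-Ricci type N, independently of any field equations.

Much less is known if the rays may expand, shear or twist. For Einstein spacetimes the optical matrix and the dependence on the affine parameter were found in \cite{PPCM,OPP}, and five dimensions were analysed in \cite{RGT,FGR}. With pure radiation, shearing solutions were studied by Pleba\'nski \cite{Plebanski} in four dimensions and without a cosmological constant. The closest work in arbitrary dimension is that of Kuchynka and Pravdov\'a \cite{KP}. They proved that the Weyl and Ricci tensors are aligned, that the rays are geodesic, and that the optical matrix is confined to a $2\times2$ block. They also built examples as direct products of four-dimensional solutions with flat space. To our knowledge the general metric has not been found, even in the twistfree case.

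In this paper we remove the Kundt assumption from the classification of \cite{OVB}. Take a null frame $(e_0=\ell,e_1,e_i)$, $i=2,\ldots,D-1$, with dual coframe $(\theta^0,\theta^1=\ell_a\dd x^a,\theta^i)$. The Weyl and traceless-Ricci tensors are of type N (or zero) with respect to $\ell$ iff
\begin{equation}
 R_{abcd}=\lambda(g_{ac}g_{bd}-g_{ad}g_{bc})+\Omega_{ij}(\theta^1\wedge\theta^i)_{ab}(\theta^1\wedge\theta^j)_{cd}, \qquad \Omega_{ij}=\Omega_{ji}=R_{1i1j}.
 \label{N}
\end{equation}
Then $R_{ab}=(D-1)\lambda g_{ab}+R_{11}\ell_a\ell_b$ with $R_{11}=\tr\Omega$. As in \cite{KP}, we take $\lambda$ to be constant.\footnote{This is automatic for Kundt spacetimes \cite{OVB}, in Einstein's theory with pure radiation, and in vacuum Lovelock gravity. It is not automatic in general, as shown by $-(1-\lambda(u)r^2)\dd u^2-2\dd u\,\dd r+r^2\dd s^2_{S^{D-2}}$.} The optical matrix is $\rho_{ij}=\ell_{a;b}e_i^ae_j^b$, and a geodesic $\ell$ is Kundt iff $\rho=0$.

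The metrics are most simply written in an ambient space. Let a dot denote the scalar product of $\R^{D,2}$, fix a vector $I\neq0$ with $I\cdot I=-\lambda$, and put
\begin{equation}
 \Q=\{X:\ X\cdot X=0,\ X\cdot I=1\}, \qquad \g=\Lambda^2(I^\perp), \qquad (a\wedge b)c=(b\cdot c)a-(a\cdot c)b .
\end{equation}
For any sign of $\lambda$, including zero, $\Q$ is the $D$-dimensional spacetime of constant curvature $\lambda$ and $\g$ is its isometry algebra. The null lines of $I^\perp$, other than $\R I$, form its conformal boundary $\scri$. For a $\g$-valued 1-form $\A$ we write $\nabla=\dd+\A$ and $\F=\dd\A+\A\wedge\A$. Coordinate subscripts denote partial derivatives, except on $\nabla$ and $\A$, where they denote components.

\begin{theorem}
\label{main}
Let $g$ be a smooth Lorentzian metric in dimension $D\ge4$ that satisfies \eqref{N} with constant $\lambda$. Near each point of an open dense set, $g$ is of constant curvature, or is one of the Kundt metrics of \cite{OVB}, or can be written as
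\begin{equation}
 \dd s^2=(\dd X+\A X)\cdot(\dd X+\A X), \qquad X\in\Q, \qquad X\perp V .
 \label{metric}
\end{equation}
Here $\A$, a null vector $L\in I^\perp\setminus\R I$ and a subspace $V\subset I^\perp$ depend only on two or three base coordinates, while the other coordinates parametrize $X$. One of the following holds.
\begin{itemize}
\item[\rm(A)] The base coordinates are $(u,x)$ and $V=\spn(L,E)$, where $E\cdot E=1$ and $L\cdot E=0$. The vectors $L$, $E$ and a function $f\neq0$ are otherwise arbitrary, and
\begin{equation}
 \A=K\,\dd x, \qquad K(u,x)=\int_0^u f\,L\wedge E\;\dd u' .
 \label{A}
\end{equation}
\item[\rm(B)] The base coordinates are $(u,x,y)$ and $V=\spn(L,L_x,L_y)$. For some function $m$,
\begin{equation}
 L_{xy}=mL, \qquad L_x\cdot L_x=L_y\cdot L_y=1, \qquad \A=A\,\dd u, \qquad A=\int L\wedge(L_x\dd x-L_y\dd y) ,
 \label{B}
\end{equation}
with the line integral taken at fixed $u$. The first two conditions say that $L(u,\cdot,\cdot)$ is an isothermic surface in $\scri$.
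\item[\rm(C)] The base coordinates are $(t,x,y)$ and $\A=\A_x\dd x+\A_y\dd y$. There are functions $m$ and $\phi$, with $\phi_t\neq0$, such that
\begin{gather}
 L_{tt}=\nabla_xJ+\nabla_y(\phi J)+mL, \qquad \pa_t\A_x=-\phi L\wedge J, \qquad \pa_t\A_y=L\wedge J, \label{C1}\\
 \pa_x\A_y-\pa_y\A_x+[\A_x,\A_y]=L\wedge L_t , \label{C2}
\end{gather}
where
\begin{equation}
 J=\varrho\,\nabla_UL, \qquad U=\pa_x+\phi\,\pa_y, \qquad \varrho=\frac{L_t\cdot L_t}{\nabla_UL\cdot\nabla_UL}.
 \label{C3}
\end{equation}
The vectors $L_t$ and $J$ span a spacelike plane, and $V=\spn(L,L_t,J)$.
\end{itemize}
Conversely, any such data define a metric satisfying \eqref{N}, with $\ell=L$, wherever \eqref{metric} is non-degenerate. In case {\rm(C)}, arbitrary analytic $m$ and $\phi$ with $\phi_t\neq0$, together with the Cauchy data of Proposition~\ref{CK}, determine a unique analytic solution. All analytic metrics of that subfamily arise in this way.
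\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|l|}\hline
Subfamily & $\rank\Omega$ & $\rank\rho$ & twist & determined by\\ \hline\hline
Kundt \cite{OVB} & any & 0 & no & a curve in $\scri$ and a function of $D-1$ variables\\ \hline
(A) & 1 & 1 & either & $2D-2$ functions of two variables\\ \hline
(B) & 2 & 2 & no & a one-parameter family of isothermic surfaces in $\scri$\\ \hline
(C) & 2 & 2 & yes & two functions of three variables and Cauchy data\\ \hline
\end{tabular}
\caption{\small The invariant subfamilies of spacetimes obeying \eqref{N}. Each exists for all $D\ge4$ and all $\lambda$. The second row refers to the non-Kundt members of (A). Part of the freedom in the last column is a choice of coordinates.}
\label{tab}
\end{table}

The subfamilies are compared in table~\ref{tab}. All twistfree spacetimes, and all those with $\rank\Omega\neq2$, are thus obtained explicitly, in case (B) in terms of a classical object of surface theory. We do not solve (C) in closed form, and our existence statement for it is restricted to analytic data. This subfamily contains the four-dimensional twisting vacuum problem as a special case. For $D=4$ and $\lambda=0$ our metrics overlap with those studied in \cite{Plebanski}.

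Two features of (A) are worth noting. First, it contains twisting waves with $\rank\rho=1$. These correspond to $b=-a^2\neq0$ in the canonical form (1.3) of \cite{KP}, a possibility that is not listed in table~1 there. Second, some of them have zero expansion, so that with pure radiation a non-expanding wave need not be Kundt.

Section~\ref{sec_prel} sets up the ambient description. In section~\ref{sec_N} we impose \eqref{N} and reduce the geometry to a base of dimension $1+\rank\Omega$. The canonical forms are derived in section~\ref{sec_can}, and section~\ref{sec_app} treats some particular theories. Appendix~\ref{app_Kundt} recovers the metrics of \cite{OVB} by the same method, and appendix~\ref{app_nonexp} constructs the non-expanding twisting waves.

\section{Preliminaries: the ambient description}
\label{sec_prel}

\subsection{Metrics and connections}

We use the standard description of a metric by a Cartan, or tractor, connection (cf.\ \cite{SW,BEG}). We include the short proof in order to fix conventions.

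\begin{lemma}
\label{cartan}
Let $\A$ be a $\g$-valued 1-form on a $D$-manifold $M$, and let $X:M\to\Q$ satisfy $\F X=0$. Suppose that $g=\nabla X\cdot\nabla X$ is non-degenerate, and use $\nabla X$ to identify $TM$ with $\{X,I\}^\perp$. Then $g$ is Lorentzian, and its Levi-Civita connection $\nabla^g$ and curvature $R$ obey
\begin{equation}
 \nabla_\xi\eta=\nabla^g_\xi\eta-g(\xi,\eta)(I+\lambda X), \qquad \F(\xi,\eta)=R(\xi,\eta)-\lambda\,\xi\wedge\eta .
 \label{gauss}
\end{equation}
Locally, every Lorentzian metric arises in this way, for any constant $\lambda$.
\end{lemma}

\begin{proof}
Since $\nabla I=0$, the form $\nabla X$ takes values in $\{X,I\}^\perp$, which is Lorentzian of dimension $D$. The projection of $\nabla$ to this bundle is metric and has torsion $\F X=0$, so it is $\nabla^g$. The normal part of $\nabla_\xi\eta$ follows by differentiating $\eta\cdot X=0=\eta\cdot I$. A second derivative gives the formula for $\F$.

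Conversely, given $g$, equip the orthogonal sum $(\R X\oplus\R I)\oplus TM$ with $X\cdot X=0$, $X\cdot I=1$, $I\cdot I=-\lambda$. Define $\nabla$ by $\nabla_\xi X=\xi$, $\nabla I=0$ and the first of \eqref{gauss}. This connection is metric and $\F X=0$. It remains to choose an isometric local trivialization in which $I$ is the given constant vector.
\end{proof}

A change of trivialization is a gauge transformation, with values in the group of isometries of $\R^{D,2}$ that fix $I$. It leaves $g$ unchanged.

\subsection{A chart on the conformal boundary}

A point $\R L$ of $\scri$ corresponds to the totally geodesic null hypersurface $X\cdot L=0$ of $\Q$. Choose constant null vectors $L_0,N\in I^\perp$ with $L_0\cdot N=1$, and let $\E=\{L_0,N,I\}^\perp$. Near $L_0$, a null vector of $I^\perp$ is a multiple of
\begin{equation}
 L(z)=L_0+z-\tfrac12(z\cdot z)N, \qquad z\in\E .
 \label{chart}
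\end{equation}
The map $w\mapsto\hat w=w-(z\cdot w)N$ is an isometry of $\E$ onto a complement of $\R L$ in $L^\perp\cap I^\perp$, and $\dd L=\widehat{\dd z}$.

The space $\E$ has dimension $D-1$. It is Euclidean for $\lambda>0$, Lorentzian for $\lambda<0$, and equal to $\R^{D-2}\oplus\R I$ for $\lambda=0$. In each case it contains orthonormal spacelike vectors $n_1,n_2$ and a vector $n_3\neq0$ orthogonal to both.

\section{Type N condition}
\label{sec_N}

Write $L$ for $\ell$, regarded as an ambient vector. By Lemma~\ref{cartan}, condition \eqref{N} reads
\begin{equation}
 \F=\theta^1\wedge\sigma^i\;L\wedge e_i, \qquad \sigma^i=\Omega_{ij}\theta^j .
 \label{F}
\end{equation}
It is enough that $\F$ take values in the span of the $L\wedge e_i$, because the pair symmetry of the Riemann tensor then gives \eqref{F}. Where $\Omega$ vanishes identically the curvature is constant. From now on we work on an open set where $k=\rank\Omega\ge1$ is constant.

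\subsection{Bianchi identities}
\label{subsec_bianchi}

The conclusions of this subsection are essentially those of \cite{PPCM,KP}. We derive them in the form needed below. Put $\pi^i=e_i\cdot\nabla L$, and let $\equiv$ denote equality modulo $\theta^1$. By \eqref{gauss},
\begin{equation}
 \nabla L=\omega L+\pi^ie_i-\theta^1(I+\lambda X)
 \label{dL}
\end{equation}
for some 1-form $\omega$, and the $e_1$-component of $\nabla e_i$ is $-\pi^i$. The components of $\dd^\nabla\F=0$ along $e_i\wedge e_j$ and $L\wedge e_1$ are therefore
\begin{equation}
 \sigma^i\wedge\pi^j\equiv\sigma^j\wedge\pi^i, \qquad \sigma^i\wedge\pi^i\equiv0 .
 \label{bianchi}
\end{equation}
Inserting $\ell$ gives $\sigma^i\pi^j(\ell)=\sigma^j\pi^i(\ell)$ and $\sigma^i\pi^i(\ell)=0$. Contracting the first relation with $\pi^j(\ell)$ shows that $\pi^j(\ell)=0$. Thus $\ell$ is geodesic and $\pi^i\equiv\rho_{ij}\theta^j$.

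Choose the frame so that $\sigma^2,\ldots,\sigma^{k+1}$ are independent and the other $\sigma^i$ vanish. If $k\ge2$ and $j>k+1$, then $\sigma^2\wedge\pi^j\equiv\sigma^3\wedge\pi^j\equiv0$, so $\pi^j\equiv0$. There are three cases.

\paragraph{$k\ge3$.} For distinct $i,j\le k+1$ we have $\sigma^j\wedge\sigma^i\wedge\pi^j\equiv0$ (no summation). At least two values of $i$ are available, so $\pi^j\equiv c_j\sigma^j$. Then \eqref{bianchi} gives $c_i+c_j=0$ for all $i\neq j$, and hence $\rho=0$. The spacetime is Kundt.

\paragraph{$k=2$.} Eqs.~\eqref{bianchi} combine into $(\sigma^2-{\rm i}\sigma^3)\wedge(\pi^2+{\rm i}\pi^3)\equiv0$, so that $\pi^2+{\rm i}\pi^3\equiv c(\sigma^2-{\rm i}\sigma^3)$ for a complex function $c$. If $c=0$ then $\rho=0$. Otherwise a rotation of $(e_2,e_3)$ makes $c$ real, and
\begin{equation}
 \pi^2\equiv c\,\sigma^2, \qquad \pi^3\equiv-c\,\sigma^3, \qquad R_{11}=c^{-1}(\rho_{22}-\rho_{33}).
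 \label{k2}
\end{equation}

\paragraph{$k=1$.} Here $\sigma^2=R_{11}\theta^2$, and \eqref{bianchi} is equivalent to
\begin{equation}
 \pi^i\equiv a^i\theta^2
 \label{k1}
\end{equation}
for some functions $a^i$.

\subsection{Reduction to a base manifold}
\label{subsec_red}

Let $k\in\{1,2\}$. By {\em base data} we mean a $(k+1)$-manifold $B$ carrying
\begin{itemize}
\item a $\g$-valued 1-form $\A$ and a null vector field $L\in I^\perp\setminus\R I$;
\item a field of $(k+1)$-dimensional subspaces $V\subset L^\perp\cap I^\perp$ containing $L$, with $V/\R L$ positive definite;
\end{itemize}
such that $\F$ takes values in $L\wedge V$. To these we attach
\begin{equation}
 M_B=\{(b,X):\ b\in B,\ X\in\Q,\ X\perp V_b\}.
\end{equation}
The space $V^\perp/\R L$ is Lorentzian, of dimension at least two, and $I$ is non-zero in it. Hence the fibres of $M_B\to B$ are non-empty. They have dimension $D-k-1$ and are ruled by the lines $X+rL$.

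\begin{lemma}
\label{reduction}
A spacetime obeying \eqref{N} with constant $k\in\{1,2\}$ is locally isometric to an open subset of some $M_B$ with the metric \eqref{metric}. Conversely, for any base data, \eqref{metric} is non-degenerate at $(b,X)$ iff the $k+1$ forms $X\cdot\nabla W$ are independent at $b$, where $W$ runs over a local basis of $V$. At such points it satisfies \eqref{N}.
\end{lemma}

\begin{proof}
Consider the nullity distribution $\{\xi:\iota_\xi\F=0\}$ (cf.\ \cite{CK}). By \eqref{F} it is given by $\theta^1=\sigma^i=0$ and has codimension $k+1$. For $\xi,\eta$ in it, the identity $\dd^\nabla\F(\xi,\eta,\cdot)=0$ reduces to $\iota_{[\xi,\eta]}\F=0$, so it is integrable. Let $B$ be the local space of leaves.

The connection is flat along the leaves, so there is a gauge in which $\A$ vanishes on them. Then $\pounds_\xi\A=\iota_\xi\F=0$ for $\xi$ tangent to the leaves, and $\A$ is pulled back from $B$. The space $V=\spn(L,e_2,\ldots,e_{k+1})$ is the sum of the images of the endomorphisms $\F(\xi,\eta)$, and $\R L=V\cap V^\perp$. Both therefore descend to $B$, and so does $L$ after a rescaling. Along a leaf $\dd X=\nabla X$ is injective and $X\perp V$. Counting dimensions, $X$ maps each leaf locally diffeomorphically to the corresponding fibre of $M_B$.

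For the converse, $\F X=0$ because $X\perp V$. On vectors tangent to a fibre, $\nabla X=\dd X$ is an isomorphism onto $\{X,I\}^\perp\cap V^\perp$. The remaining components of $\nabla X$ are $W\cdot\nabla X=-X\cdot\nabla W$. This gives the criterion for non-degeneracy. Lemma~\ref{cartan} and the remark after \eqref{F} then give \eqref{N}.
\end{proof}

The construction is intrinsic: the metric determines the base data up to coordinates on $B$, gauge transformations and rescalings of $L$. The vector $\ell$ is $\pa_r$, and $r$ is an affine parameter.

We shall often use the following fact:
\begin{equation}
 \mbox{if $W\in I^\perp\setminus V$, then $X\cdot W\neq0$ on a dense open subset of the fibre.}
 \label{star}
\end{equation}
Indeed, if $X\cdot W$ vanished on an open subset, $W$ would be orthogonal to $X$, to $I$ and to the tangent space of the fibre. These together span $V^\perp$.

\section{Invariant subfamilies and their canonical forms}
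\label{sec_can}

We now restrict further to an open set on which $\rho$ vanishes either identically or nowhere, and likewise for the twist $\rho_{[ij]}$. The union of all such sets, together with the interior of $\{\Omega=0\}$, is open and dense. The case $\rho=0$ is the one classified in \cite{OVB} (see also appendix~\ref{app_Kundt}). If $\rho\neq0$, then $k=1$ or $k=2$.

\subsection{$k=1$: subfamily (A)}
\label{subsec_A}

Here $B$ is a surface, with coordinates $(u,x)$, and $V=\spn(L,E)$ with $E\cdot E=1$. The only condition on the base data is
\begin{equation}
 \F=f\,L\wedge E\;\dd u\wedge\dd x
\end{equation}
for some function $f\neq0$. Choose a gauge by parallel transport, first along the line $u=0$ and then along the lines $x={\rm const}$. Then $\A=K\dd x$ with $K(0,x)=0$, and $\F=K_u\,\dd u\wedge\dd x$. This gives \eqref{A}.

Conversely, \eqref{A} has the required curvature for {\em any} $L$, $E$ and $f$. In the chart \eqref{chart} we may take $L=L(z)$ and $E=\hat e$. The free functions are then $z(u,x)\in\E$, a unit vector $e(u,x)\in\E$, and $f(u,x)$.

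With $e_2=E$ we have $\theta^1=-X\cdot\nabla L$ and $\theta^2=-X\cdot\nabla E$. Hence $\theta^1\wedge\theta^2=\Delta\,\dd u\wedge\dd x$, where
\begin{equation}
 \Delta=(X\cdot\nabla_uL)(X\cdot\nabla_xE)-(X\cdot\nabla_xL)(X\cdot\nabla_uE) .
 \label{Delta}
\end{equation}
The metric is non-degenerate iff $\Delta\neq0$, and the only non-zero component of $\Omega$ is
\begin{equation}
 \Omega_{22}=R_{11}=f/\Delta .
\end{equation}

Let $\zeta$ be the vector of $B$ with $\theta^1(\zeta)=0$ and $\theta^2(\zeta)=1$; it depends on $X$. By \eqref{dL} and \eqref{k1}, $\nabla_\zeta L=a^ie_i$ modulo $L$. Thus $\tr\rho=E\cdot\nabla_\zeta L$, and the twist vanishes iff $\nabla_\zeta L\in V$. Any vector that $\nabla L$ maps into $V$ is annihilated by $\theta^1$. It follows that {\em the rays twist iff $\nabla_uL$ and $\nabla_xL$ are independent modulo $V$}.

Twisting metrics exist for all $D\ge4$ and all $\lambda$. At the origin, where $\nabla=\dd$, take $z_u$, $z_x$, $e$ independent and $e\cdot\dd z\neq0$. Under $X\mapsto X+rL$ the form $\theta^1\wedge\theta^2$ changes by $r\,\theta^1\wedge(e\cdot\dd z)$. By \eqref{star}, applied to the derivative of $L$ along the kernel of $e\cdot\dd z$, this is non-zero for generic $X$. So $\Delta\neq0$ on a dense open subset of the fibre.

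If instead the rays are twistfree and $\rho\neq0$, one may choose $u$ with $\theta^1\propto\dd u$ and use the gauge $\A=A\,\dd u$. Then $V=\spn(L,L_x)$ and $A=\int\tilde f\,L\wedge L_x\,\dd x$ for some function $\tilde f$. This is the analogue of \eqref{B} for a family of spacelike curves in $\scri$.

\subsection{$k=2$, twistfree: subfamily (B) and isothermic surfaces}
\label{subsec_B}

We begin with remarks that hold for $k=2$, $\rho\neq0$, with or without twist. Identify $B$ with a transversal to the leaves. By \eqref{k2}, $(\pi^2,\pi^3,\theta^1)$ restricts to a coframe on $B$. Let $Z_2,Z_3$ be the first two vectors of the dual frame, and write $\nabla_a=\nabla_{Z_a}$. By \eqref{dL}, $\nabla_aL=e_a$ modulo $L$. With $\theta=-\theta^1/c$ on $B$, eqs.~\eqref{F} and \eqref{k2} give
\begin{equation}
 \F=\left(\pi^2\,L\wedge\nabla_2L-\pi^3\,L\wedge\nabla_3L\right)\wedge\theta, \qquad \nabla_2L\cdot\nabla_3L=0, \qquad V=\spn(L,\nabla_2L,\nabla_3L) .
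 \label{F2}
\end{equation}
Since $\nabla_aL\in V$, on the whole of $M_B$ we have
\begin{equation}
 \theta^1=-X\cdot\nabla L=\chi\,\theta
 \label{chi}
\end{equation}
for some function $\chi$. The rays are therefore twistfree iff $\theta\wedge\dd\theta=0$.

By Lemma~\ref{reduction}, the metric is non-degenerate iff $\chi\neq0$ and the $2\times2$ matrix $-X\cdot\nabla_a\nabla_bL$ is invertible. Under $X\mapsto X+rL$ this matrix changes by $r\,\nabla_aL\cdot\nabla_bL$, so it is singular for at most two values of $r$ on each ray. By \eqref{star}, {\em the metric is non-degenerate on a dense open subset of a fibre iff $\nabla L$ does not take values in $V$ there}.

Now suppose that $\theta\propto\dd u$. Choose coordinates $(u,x,y)$ with $\pa_x\propto Z_2$ and $\pa_y\propto Z_3$. After rescaling $L$, and reversing $u$ if necessary, \eqref{F2} becomes
\begin{equation}
 \F=L\wedge(\nabla_xL\,\dd x-\nabla_yL\,\dd y)\wedge\dd u .
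\end{equation}
The connection is flat on the surfaces $u={\rm const}$, so we may take $\A=A\,\dd u$. Then
\begin{equation}
 A_x=L\wedge L_x, \qquad A_y=-L\wedge L_y .
 \label{Axy}
\end{equation}
The integrability condition of \eqref{Axy} is $L\wedge L_{xy}=0$, that is, the Moutard equation $L_{xy}=mL$. Because $L$ is null, this implies
\begin{equation}
 L_x\cdot L_y=0, \qquad (L_x\cdot L_x)_y=0=(L_y\cdot L_y)_x .
\end{equation}
Eqs.~\eqref{Axy} are invariant under $x\mapsto x'(u,x)$, $y\mapsto y'(u,y)$, which we use to make $L_x$ and $L_y$ unit vectors. This proves \eqref{B}.

Conversely, given $L$ as in \eqref{B}, eqs.~\eqref{Axy} can be integrated, and the result is a set of base data. The integration constant $A_0(u)$ can be removed by a $u$-dependent gauge transformation. It can also be used to arrange $\nabla_uL\notin V$ at a given point, since $AL$ then ranges over all of $L^\perp\cap I^\perp$. Thus every such $L$ produces a spacetime.

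To interpret \eqref{B}, write $L=e^{-\varpi}L(z)$. The conditions on $L$ become
\begin{equation}
 z_x\cdot z_x=z_y\cdot z_y=e^{2\varpi}, \qquad z_x\cdot z_y=0, \qquad z_{xy}=\varpi_yz_x+\varpi_xz_y .
 \label{iso}
\end{equation}
They say that $x,y$ are conformal curvature-line coordinates on a spacelike surface in $\E$, which is the definition of an {\em isothermic surface}. The equivalence with the Moutard equation in the light cone is classical (see \cite{BS}), and the closed form in \eqref{B} is the one that governs the transformation theory of these surfaces (see \cite{BuSa}). For $D=4$ and $\lambda>0$, for example, one may use any surface of revolution or of constant mean curvature in $\R^3$, away from umbilics. On a wave front $u={\rm const}$ we have $\nabla=\dd$, so the front is the envelope in $\Q$ of the null hypersurfaces $X\cdot L=0$ labelled by the points of the surface.

For the curvature, take $e_2=L_x$ and $e_3=L_y$, and define
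\begin{equation}
 \chi=-X\cdot(L_u+AL), \qquad r_2=-X\cdot L_{xx}, \qquad r_3=-X\cdot L_{yy} .
\end{equation}
Each of $r_2,r_3$ is an affine parameter along the rays. We have $\theta^1=\chi\,\dd u$, $\theta^2\equiv r_2\,\dd x$, $\theta^3\equiv r_3\,\dd y$, $\pi^2\equiv\dd x$ and $\pi^3\equiv\dd y$. Hence
\begin{equation}
 \rho=\diag\Big(\frac1{r_2},\frac1{r_3},0,\ldots\Big), \qquad \Omega=\frac1\chi\diag\Big(-\frac1{r_2},\frac1{r_3},0,\ldots\Big), \qquad R_{11}=\frac{X\cdot(L_{yy}-L_{xx})}{\chi\,r_2r_3}.
 \label{curvB}
\end{equation}

\subsection{$k=2$, twisting: subfamily (C)}
\label{subsec_C}

Let $\epsilon=\pi^2\wedge\pi^3\wedge\theta$ and $G=-(Z_2\otimes Z_3+Z_3\otimes Z_2)$. With indices $\alpha,\beta$ on $B$, eq.~\eqref{F2} reads
\begin{equation}
 \F=G^{\alpha\beta}\,L\wedge\nabla_\beta L\;\iota_{\pa_\alpha}\epsilon, \qquad G^{\alpha\beta}\,\nabla_\alpha L\cdot\nabla_\beta L=0 .
 \label{FG}
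\end{equation}
The tensor $G$ has signature $(+,-,0)$, and its image is $\ker\theta$.

Choose a function $t$ with $G(\dd t,\dd t)>0$. Let $x,y$ be first integrals of the vector field $G(\dd t,\cdot)$, ordered so that $\epsilon$ is a positive multiple of $\dd t\wedge\dd x\wedge\dd y$. Absorb this multiple into $G$. Then rescale $L$, with the compensating rescaling of $G$, so that $G(\dd t,\dd t)=1$. After the replacement $(x,y)\mapsto(y,-x)$, if needed, we have
\begin{equation}
 G=\pa_t\otimes\pa_t-\varrho\,U\otimes U, \qquad U=\pa_x+\phi\,\pa_y, \qquad \varrho>0 .
\end{equation}
Thus $\theta\propto\dd y-\phi\,\dd x$, and the rays twist iff $\phi_t\neq0$. In a gauge with $\A_t=0$, the second of \eqref{FG} gives the value of $\varrho$ in \eqref{C3}. The first becomes $\F=\Phi$, where
\begin{equation}
 \Phi=\left(L\wedge L_t\;\dd x+L\wedge J\;\dd t\right)\wedge(\dd y-\phi\,\dd x).
 \label{Phi}
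\end{equation}
Its components are \eqref{C2} and the last two of \eqref{C1}. Moreover, since $\nabla_UL\wedge J=0$,
\begin{equation}
 \dd^\nabla\Phi=L\wedge\left[L_{tt}-\nabla_xJ-\nabla_y(\phi J)\right]\dd t\wedge\dd x\wedge\dd y .
 \label{dPhi}
\end{equation}
The Bianchi identity therefore gives the first of \eqref{C1}. Conversely, any solution as in (C) has $\F=\Phi$ and so provides base data. Its metric is non-degenerate on a dense open subset of each fibre over which $\nabla_yL\notin V$.

It remains to show that this system has no further integrability conditions.

\begin{prop}
\label{CK}
Let $m$ and $\phi$ be analytic functions of $(t,x,y)$ near the origin. On $t=0$ prescribe analytic $L,L_t\in I^\perp$ with $L\cdot L=0=L\cdot L_t$, and put
\begin{equation}
 \A_x=0, \qquad \A_y=\int_0^xL\wedge L_t\;\dd x' .
 \label{data}
\end{equation}
Suppose that, at the origin, $L,L_t,L_x,L_y$ are independent, $L\notin\R I$, and $L_t$, $L_x+\phi L_y$ span a spacelike plane. Then \eqref{C1} has a unique analytic solution with these data near the origin, and this solution satisfies $L\cdot L=0$ and \eqref{C2}. Every analytic metric of subfamily {\rm(C)} is obtained in this way.
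\end{prop}

\begin{proof}
Regard $L\in I^\perp$ and $\A_x,\A_y\in\g$ as unconstrained unknowns. Eqs.~\eqref{C1} are solved for $L_{tt}$, $\pa_t\A_x$ and $\pa_t\A_y$. Their right-hand sides contain derivatives of $L$ of order at most two, excluding $L_{tt}$, and first derivatives of $\A$ in $x$ and $y$ only. They are analytic near the data. The Cauchy--Kovalevskaya theorem gives a unique analytic solution.

Put $s=L\cdot L$, so that $L\cdot J=\frac12\varrho\,U(s)$. By the definition of $\varrho$ we have $\nabla_UL\cdot J=L_t\cdot L_t$. Contracting the first of \eqref{C1} with $L$ therefore gives
\begin{equation}
 s_{tt}=\pa_x\big(\varrho\,U(s)\big)+\pa_y\big(\phi\varrho\,U(s)\big)+2ms .
\end{equation}
This is a linear homogeneous equation with analytic coefficients and zero Cauchy data, so $s=0$.

Next, the last two of \eqref{C1} say that $\F-\Phi=C\,\dd x\wedge\dd y$ for some $C\in\g$. By \eqref{dPhi} and the Bianchi identity, $\dd^\nabla(\F-\Phi)=0$, that is, $C_t=0$. By \eqref{data}, $C=0$ at $t=0$. Hence $C=0$, which is \eqref{C2}.

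Finally, for an analytic metric all the choices made in sections~\ref{subsec_red}--\ref{subsec_C} can be made analytically. A $t$-independent gauge transformation sets $\A_x=0$ on $t=0$ and $\A_y=0$ on $t=x=0$. Then \eqref{C2} gives \eqref{data}, and the conditions at the origin follow from non-degeneracy.
\end{proof}

As an example, take $\phi=t$. On $t=0$ take $L=L(z)$ and $L_t=\hat n_2$, where $z=\gamma(x)+y\,n_3$ and $\gamma$ is any analytic curve in $\E$ with $\gamma(0)=0$, $\gamma'(0)=n_1$. At the origin $L_t=n_2$, $J=L_x=n_1$, $L_y=n_3$ and $L_{tx}=0$. Also $\nabla_t\nabla_UL=L_y$ there, and $X\cdot L_{tt}=X\cdot L_{xx}$ by \eqref{C1}. Put $e_2=L_t$, $e_3=L_x$, $\chi=-X\cdot L_y$ and $r_0=-X\cdot L_{xx}$. Over the origin we find
\begin{equation}
 \theta^2\equiv r_0\,\dd t, \qquad \theta^3\equiv\chi\,\dd t+r_0\,\dd x, \qquad \sigma^2\equiv-\dd x/\chi, \qquad \sigma^3\equiv-\dd t/\chi .
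\end{equation}
It follows that $\Omega_{22}=r_0^{-2}$, $\Omega_{23}=\Omega_{32}=-(\chi r_0)^{-1}$ and $\Omega_{33}=0$. These metrics are twisting and have $R_{11}>0$.

\subsection{Summary, and comparison with warped products}

Section~\ref{subsec_bianchi} shows that a spacetime with $\Omega\neq0$ is either Kundt or has $k\le2$. Lemma~\ref{reduction} and sections~\ref{subsec_A}--\ref{subsec_C} then give the forms (A), (B), (C) and their converses. Together with Proposition~\ref{CK}, this proves Theorem~\ref{main}.

The higher-dimensional examples of \cite{OPP,KP} are Brinkmann warps \cite{Brinkmann},
\begin{equation}
 \dd s^2=\dd w^2+F(w)^2\dd\tilde s^2, \qquad F''=-\lambda F ,
 \label{warp}
\end{equation}
which include direct products with a line. {\em For every $D\ge4$ and every $\lambda$, each of the subfamilies {\rm(A)}, {\rm(B)} and {\rm(C)} contains metrics that are not of this form.}

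To see this, note that for \eqref{warp} the function $\varphi=\int F\,\dd w$ obeys $\varphi_{;ab}=(c_0-\lambda\varphi)g_{ab}$, with $c_0$ constant. By \eqref{gauss}, the vector
\begin{equation}
 W=\operatorname{grad}\varphi+(\lambda\varphi-c_0)X+\varphi I
\end{equation}
satisfies $\nabla W=0$, and it is not a multiple of $I$. From $\F W=0$ we get $W\cdot L=0$. Now $W$ is constant along the fibres, and along any submanifold of $B$ on which $\A$ pulls back to zero. So \eqref{warp} is impossible if $L$ spans $I^\perp$ on every open piece of such a submanifold.

For (A) we use the line $x=0$, and for the example of section~\ref{subsec_C} the line $t=y=0$. On these lines $z$ is an arbitrary analytic curve, subject only to conditions on its 1-jet, and a generic choice has the required property. For (B) we use a surface $u={\rm const}$, with the cylinders $z=\gamma(u,x)+y\,n_1$, where $\gamma$ is a spacelike unit-speed curve in $n_1^\perp\subset\E$. These solve \eqref{iso} with $\varpi=0$. Then $L$ spans $I^\perp$ whenever $\gamma$ is analytic and lies in no affine hyperplane of $n_1^\perp$.

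\section{Applications in various gravity theories}
\label{sec_app}

\subsection{General relativity}

\subsubsection{Pure radiation and vacuum}

In Einstein's theory, a Weyl tensor of type N is necessarily aligned with any pure radiation present \cite[Proposition~3.1]{KP}. Theorem~\ref{main} therefore describes all type N pure radiation solutions with any cosmological constant. Their energy density is proportional to $R_{11}$.

Subfamily (A) contains no Einstein metrics, since $R_{11}=f/\Delta\neq0$. By \eqref{curvB} and \eqref{star}, a metric of (B) is Einstein iff $L_{xx}-L_{yy}\in V$. This means that $z_{xx}-z_{yy}$ is tangent to the surface \eqref{iso}, that is, that the surfaces are totally umbilic. For $D=4$ the rays are then shearfree, and one recovers the Robinson--Trautman waves \cite{RT,GP}. Every other isothermic surface gives a wave accompanied by radiation.

\subsubsection{Maxwell $p$-forms}

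{\em A solution of Weyl type N whose source is a non-zero null Maxwell $p$-form is Kundt.} Hence the Einstein--Maxwell waves described in \cite{OVB} exhaust this class.

The proof combines section~\ref{subsec_bianchi} with the optical conditions for null forms (cf.\ \cite{GHP}). The field is $\theta^1\wedge\psi$, where $\psi\neq0$ is a $(p-1)$-form on the screen $\ell^\perp/\R\ell$. Its dual is $\pm\theta^1\wedge\star\psi$, where $\star$ is the Hodge operator of the screen. Both are closed and annihilated by $\iota_\ell$. For affinely parametrized $\ell$ it follows that $\psi$ and $\star\psi$ are Lie transported along $\ell$. The Lie derivative of the screen metric is $2S$, where $S_{ij}=\rho_{(ij)}$. Therefore
\begin{equation}
 2S\psi=(\tr S)\psi, \qquad \dd\theta^1\wedge\psi=0=\dd\theta^1\wedge\star\psi .
 \label{Max}
\end{equation}
Here $S$ acts as a derivation, and the last two equations are the field equations restricted to the screen.

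Suppose that $\rho\neq0$. By \eqref{k2} and \eqref{k1}, $\rho$ is supported on a 2-plane. Let $s_1,s_2$ be the eigenvalues of $S$ on this plane, and write $\psi=\psi_0+\psi_1+\psi_2$ according to the degree along it. If the rays twist, the last two of \eqref{Max} give $\psi_0=\psi_2=0$. If they do not, the Raychaudhuri equation $\ell(\tr\rho)=-\tr(\rho^2)$ shows that $\tr S\neq0$ on a dense set, and the first of \eqref{Max} leads to the same conclusion.

Thus $\psi=\psi_1$, and the first of \eqref{Max} forces $s_1=s_2$. A non-zero $2\times2$ matrix whose symmetric part is a multiple of the identity is invertible, so $k=2$. Then \eqref{k2} gives $R_{11}=0$. This contradicts Einstein's equations, according to which $R_{11}$ is a non-zero multiple of $|\psi|^2$.

\subsection{Lovelock and $f(R)$ gravity}

The Lovelock tensors are algebraic in the curvature. Their terms of degree two or more in $\Omega$ contain $\theta^1\wedge\theta^1$ and vanish. The reduction of the vacuum equations found in the Kundt case \cite{GD,OVB} thus uses only \eqref{N} (cf.\ also \cite{KP}). With the coupling constants $c_j$ of \cite{OVB}, it reads
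\begin{equation}
 p(\lambda)=0, \qquad p'(\lambda)R_{11}=0, \qquad p(\lambda)=\sum_{j=0}^{[(D-1)/2]}\frac{c_j\lambda^j}{(D-2j-1)!}.
\end{equation}
At a simple root of $p$ the metric must be Einstein. At a multiple root there is no further condition, and Theorem~\ref{main} classifies the vacua of the form \eqref{N}. In particular, these include all metrics of (A), (B) and (C). The same metrics solve any $f(R)$ theory in vacuum if $f$ has a double zero at $R=D(D-1)\lambda$.

\appendix

\section{The Kundt subfamily}
\label{app_Kundt}

For completeness we derive the line-element of \cite{OVB} in the present formalism. The argument needs no assumption on the rank of $\Omega$, nor on the sign of the invariant $\kappa$ of \cite{OVB}.

Let $\pi^i\equiv0$. Then $\theta^1\propto\dd u$, and by \eqref{F} we may take $\A=A\,\dd u$. By \eqref{dL} we may rescale $L$ so that $L=L(u)$. Let $\bar\dd$ be the differential along $u={\rm const}$. Since $\F=\bar\dd A\wedge\dd u$, eq.~\eqref{F} integrates to
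\begin{equation}
 A=A_0(u)+L\wedge W, \qquad W\perp L,I .
\end{equation}
A $u$-dependent gauge transformation removes $A_0$. The condition $\F X=0$ gives $X\cdot\bar\dd W=0$. So $h=W\cdot X$ obeys $\bar\dd h=W\cdot\bar\dd X$, and $\ell(h)=W\cdot L=0$. Now $\nabla X=\dd X+hL\,\dd u$, which shows that $X$ is a local diffeomorphism to $\Q$. Using $L\cdot X=0$, we obtain the Kerr--Schild form
\begin{equation}
 \dd s^2=\dd X\cdot\dd X-2h\,(L_u\cdot X)\,\dd u^2 .
 \label{KS}
\end{equation}

Normalize $L=L(z(u))$ as in \eqref{chart}. In $\{L_0,N\}^\perp$ choose null vectors $n_\pm$ with $n_+\cdot n_-=1$ and $I=n_--\frac\lambda2n_+$, and let $x$ range over their orthogonal complement $\R^{D-2}$. Define
\begin{equation}
 P=1+\tfrac\lambda4\,x\cdot x, \qquad Y=P^{-1}\big(n_++x-\tfrac12(x\cdot x)n_-\big), \qquad z_u=\alpha(u)\big(n_-+\tfrac\lambda2n_+\big)+\beta(u),
\end{equation}
with $\beta\in\R^{D-2}$. Then $Y\cdot z_u=Q/P$, where $Q=\alpha(1-\frac\lambda4x\cdot x)+\beta\cdot x$. The points of $\Q$ with $X\cdot L=0$ can be written locally as
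\begin{equation}
 X=Y-(Y\cdot z)N-v\,\frac QP\,L ,
\end{equation}
and $L_u\cdot X=Q/P$ is non-zero because $\theta^1\neq0$. Substitution into \eqref{KS} gives
\begin{equation}
 \dd s^2=2\frac{Q^2}{P^2}\dd u\left[\Big(\frac\kappa2v^2+\frac{Q_u}{Q}v\Big)\dd u+\dd v\right]+\frac{\dd x\cdot\dd x}{P^2}-2\frac QP\,h(u,x)\,\dd u^2 ,
\end{equation}
with $\kappa=z_u\cdot z_u=\lambda\alpha^2+\beta\cdot\beta$. Up to the normalization of $h$, this is the metric of \cite{OVB}. The cases $\kappa>0$, $\kappa<0$ and $\kappa=0$ correspond to spacelike, timelike and null curves in $\scri$.

\section{Twisting waves without expansion}
\label{app_nonexp}

Assume $\lambda\neq0$ or $D\ge5$, so that $n_3$ can be chosen with $n_3\cdot n_3=\pm1$. In subfamily (A) take
\begin{equation}
 e=n_1\cos u+n_2\sin u, \qquad z=e+x\,n_3, \qquad L=L(z), \qquad f=\pm1 .
\end{equation}
For small $w\in L^\perp\cap I^\perp$, the plane spanned by $L_u$ and $L_x+w$ is non-degenerate. Let $E(u,x,w)$ be the normalized projection of $\hat e$ orthogonal to this plane, so that $E(u,x,0)=\hat e$. Solve the ordinary differential equation
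\begin{equation}
 K_u=f\,L\wedge E(u,x,KL), \qquad K(0,x)=0 .
\end{equation}
With $E=E(u,x,KL)$ these are data of the form \eqref{A}, and $E\cdot\nabla L=0$ by construction. By section~\ref{subsec_A} the expansion vanishes. The twist does not, since $\nabla_uL$ and $\nabla_xL$ are independent modulo $V$.

It remains to check non-degeneracy. At $u=0$ the vector $KL$ vanishes together with its first derivatives, because $(L\wedge E)L=0$. Hence $\nabla E=\dd\hat e=L_u\,\dd u$ there, and \eqref{Delta} gives $\Delta=-(X\cdot L_u)(X\cdot L_x)$. By \eqref{star} this is non-zero for generic $X$. Near any such point, the sign of $f$ can be chosen so that $R_{11}>0$.

\end{document}
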